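\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\te}{\vartheta}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\newcommand{\hd}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Blow-up in thermoviscoelasticity and phase transitions]{Finite-time blow-up in three-dimensional thermoviscoelasticity and phase transitions with Fourier's law}
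\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the temperature can become infinite in finite time in the classical three-dimensional system of Kelvin--Voigt thermoviscoelasticity. The material is homogeneous and may be taken isotropic, all coefficients are constant, and the shear viscosity is small. The body is clamped, insulated, unforced and initially at rest, with a smooth temperature. It occupies a weakly Lipschitz domain, smooth except at one point, in which $H^2$ elliptic regularity holds. For these data there is no global ``entropic'' solution in the sense of Rocca and Rossi. We also prove blow-up for Fr\'emond's thermodynamically consistent phase transition system with the quartic double-well potential, for every value of the conductivity.

The proof reduces both systems to a damped Toda lattice, along which a pressure pulse reaches arbitrarily small scales in finite time.
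\end{abstract}
\maketitle

\noindent\textbf{AMS (MOS) subject classification:} 35B44, 74F05, 74H35, 80A22.

\section{\bf Introduction}

The subject of this paper is the system of nonlinear thermoviscoelasticity
\begin{align}
&\te_t+\rho\te\dv\uu_t-k\Delta\te=\eps(\uu_t)\V\eps(\uu_t)&&\text{in }\Omega\times(0,T),\label{heat}\\
&\uu_{tt}-\dv\big(\V\eps(\uu_t)+\E\eps(\uu)-\rho\te\mathbf 1\big)=0&&\text{in }\Omega\times(0,T),\label{mom}\\
&\partial_n\te=0,\qquad \uu=0&&\text{on }\partial\Omega\times(0,T),\label{bc}
\end{align}
in a bounded domain $\Omega\subset\R^3$, together with its counterpart for phase transitions
\begin{equation}\label{phase}
\te_t+\chi_t\te-k\Delta\te=|\chi_t|^2,\qquad \chi_t-\Delta\chi+W'(\chi)=\te,\qquad \partial_n\te=\partial_n\chi=0 .
\end{equation}
Here $\te$ is the absolute temperature, $\uu$ the displacement, $\eps(\uu)$ the linearized strain and $\chi$ a phase parameter. The conductivity $k$, the thermal expansion coefficient $\rho$ and the viscosity and elasticity tensors $\V,\E$ are constant. The two systems are the building blocks of the model for phase transitions and damage which \textsc{Rocca} and \textsc{Rossi} \cite{RR} studied within \textsc{Fr\'emond}'s theory \cite{Fr}. Each retains one of the two quadratic heat sources of that model. Each conserves the total energy and produces entropy.

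\hd{Mathematical difficulties.}
The energy controls $\te$ in $L^1(\Omega)$, whereas the scale-invariant space is $L^{3/2}(\Omega)$. Whether the heat generated by dissipation and compression can concentrate is a long-standing question. In one space dimension it cannot, see \cite{Da,DH} for \eqref{heat}--\eqref{mom} and \cite{LS} for \eqref{phase}. In three dimensions, regular solutions are known for short times \cite{BB,LRS} and for small data \cite{Sh}.

\hd{Growth conditions and weak formulations.}
Most large-data results change a constitutive law at high temperature. The heat capacity grows in \cite{Ro,PZ}, the thermal stress is sublinear in \cite{BG}, and the conductivity grows in \cite{FPR,RR}. In particular, for a conductivity of order $\te^\kappa$ with $\kappa>1$ and a $\mathrm C^2$ domain, \cite{RR} provides global \emph{entropic} solutions. For these the heat equation is replaced by an entropy and an energy inequality, while $\te\in L^2(0,T;H^1(\Omega))$ and the momentum balance holds pointwise.

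With constant coefficients, only considerably weaker global solutions are known, in smooth domains. They are due to \textsc{Lasarzik}, \textsc{Rocca} and \textsc{Schimperna} \cite{LRS} for \eqref{phase}, and to \textsc{Winkler} \cite{W1} for \eqref{heat}--\eqref{bc}. Both papers discuss the open large-data problem. Blow-up has been found in \cite{W2} for one-dimensional variants with temperature-dependent coefficients.

\hd{Our blow-up results.}
\underline{Theorem \ref{T1}} gives a solution of \eqref{heat}--\eqref{bc}, starting from rest with a smooth temperature, such that $\|\te(t)\|_{L^\infty}$ is comparable to $(T_*-t)^{-1}$. The constants $k$, $\rho\neq0$ and $\E$ are arbitrary, and the shear viscosity is small compared with the bulk viscosity. By \underline{Theorem \ref{T2}}, no entropic solution with these data reaches the time $T_*$. \underline{Theorem \ref{T3}} gives the same blow-up for \eqref{phase}, with no restriction on $k$.

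The domain is a solid of revolution, bi-Lipschitz equivalent to a ball. Its boundary is $\mathrm C^\infty$ except at one point, near which it is not a Lipschitz graph. We do not settle the problem for domains that are smooth everywhere. The singularity is nevertheless not a linear corner effect: the usual Sobolev embeddings hold in our domain, and so do the $H^2$ estimates for the Neumann Laplacian and for the viscosity operator. Hence these tools, combined with the two principles of thermodynamics, cannot yield global regularity.

The domain is a self-similar chain of chambers joined by thin necks. A hot chamber accelerates the material in the next neck, which compresses and heats the next, much smaller, chamber. The reduction of parabolic systems on such domains to ODEs goes back to \textsc{Hale} and \textsc{Vegas} \cite{HV} and \textsc{Morita} \cite{Mo}. Here it leads to a variant of \textsc{Toda}'s lattice \cite{To}. The organization of a blow-up proof as a sequence of delayed, abrupt transfers, and its use as an obstruction to general methods, follow \textsc{Tao}'s work on an averaged Navier--Stokes equation \cite{Ta}.

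\hd{Plan of the paper.}
Section \ref{s2} describes the domain and states the results. Section \ref{s3} explains the mechanism formally, and Section \ref{s4} analyzes the lattice. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}, and Theorem \ref{T3} in Section \ref{s6}. The Appendix contains the elliptic estimates.

\section{\bf Setup and results}\label{s2}

\subsection{Preliminaries}
\begin{notation}
Points of $\R^3$ are written $(x',z)\in\R^2\times\R$. We denote by $\|\cdot\|_r$ the norm of $L^r(\Omega)$, and omit $\Omega$ from function spaces. On scalar functions, $\Delta$ is the Neumann Laplacian. Given $\Lambda\ge100$ and $0<h\le\Lambda^{-2}$, we set
\[
a:=\Lambda^2,\qquad \ell_j:=\Lambda^{-j}.
\]
\end{notation}

\hd{The domain.}
Let $\widetilde R(z):=\min\{h+z-\frac12,\ \Lambda h+1-z\}$. Fix $R\in\mathrm C^\infty(0,\infty)$ with $|R'|\le2$ and
\[
R(\Lambda z)=\Lambda R(z),\qquad R=h\ \text{ on }[\Lambda^{-1}-h,\tfrac12+h],\qquad \tfrac14\widetilde R\le R\le\widetilde R\ \text{ on }[\tfrac12,1].
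\]
The domain $\Omega_{\Lambda,h}$ is the solid $\{0<z<\frac58,\ |x'|<R(z)\}$, closed above by a smooth, rotationally symmetric cap. It consists of the \emph{chambers} and \emph{necks}
\begin{gather*}
C_0:=\Omega\cap\{z>\tfrac12\},\qquad C_j:=\Omega\cap\{\ell_j/2<z<\ell_j\}\quad(j\ge1),\\
N_j:=\Omega\cap\{\ell_{j+1}\le z\le\ell_j/2\}\quad(j\ge0).
\end{gather*}
The neck $N_j$ is a cylinder of radius $h\ell_j$. For $j\ge1$, the map $(x',z)\mapsto(x'\widetilde R/R,z)$ sends $\ell_j^{-1}C_j$ onto a convex body. It shows that $\ell_j^{-1}C_j$ is bi-Lipschitz equivalent to the unit ball, with absolute constants.

Let $\psi_j$ be the continuous function which equals $1$ on $C_j$, vanishes on the other chambers and is affine in $z$ on the necks. For $j\ge1$ we have $\int_\Omega\psi_j=m\ell_j^3$, with $m$ between two absolute positive constants. We choose the cap so that this identity and the bi-Lipschitz bound hold for $j=0$ too.

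\hd{Useful inequalities.}
Near the origin, $(x',z)\mapsto(zx'/R(z),z)$ is a bi-Lipschitz map of $\overline\Omega$ onto a circular cone. Thus $\Omega$ is weakly Lipschitz, and the following facts hold with constants depending on $\Omega$. We have $H^1\subset L^6$, $H^2\subset L^\infty$, Poincar\'e's inequality, and Hardy's inequality $\|f/z\|_2\le C\|f\|_{H^1}$. The Sobolev inequality implies (cf.\ \cite[Ch.~2]{Dv})
\begin{equation}\label{ultra}
\|e^{t\Delta}f\|_\infty\le Ct^{-3/(2r)}\|f\|_r\qquad(0<t\le1,\ 2\le r\le\infty).
\end{equation}

We fix a function $d$, smooth on $\overline\Omega\setminus\{0\}$ and comparable to the distance from $\partial\Omega$, such that $|\nabla d|=1$ on $\partial\Omega\setminus\{0\}$. Near the origin we take $d=(R^2-|x'|^2)/(2R\sqrt{1+R'^2})$. By self-similarity,
\begin{equation}\label{dist}
|\nabla^id|\le Cz^{1-i}\quad(i=1,2,3),\qquad \big||\nabla d|^2-1\big|\le Cd/z .
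\end{equation}
In bi-Lipschitz charts, the one-dimensional bound $\sup|f|^2\le C\|f\|_{L^2}\|f\|_{H^1}$ gives
\begin{equation}\label{layer}
\int_\Omega e^{-d/s}|f|^2\le Cs\,\|f\|_2\|f\|_{H^1}\qquad(s>0).
\end{equation}

\subsection{Assumptions}\mbox{}
\hd{Hypothesis (0).} $\Omega=\Omega_{\Lambda,h}$ for some $\Lambda$ and $h$ as above.
\hd{Hypothesis (I).} We have $\rho\ne0$. The tensor $\E$ is constant, symmetric and positive definite on symmetric matrices, and
\[
\V\eps=2\mu\eps+(\nu-\mu)(\operatorname{tr}\eps)\mathbf 1,\qquad 0<\mu\le\nu/2 .
\]
Thus $\V$ is isotropic and positive definite, and $\dv\V\eps(v)=\mu\Delta v+\nu\nabla\dv v$.
\hd{Hypothesis (II).} $W\in\mathrm C^3(\R)$, and $W''$ is bounded below and grows at most polynomially. The standard example is $W(\chi)=(\chi^2-1)^2$.

\subsection{Blow-up for the thermoviscoelastic system}
We always impose
\begin{equation}\label{ic}
\te(0)=\te^0,\qquad\uu(0)=\uu_t(0)=0 .
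\end{equation}
\begin{definition}[Strong solutions]
A \emph{strong solution} on $[0,T]$ is a pair
\begin{align}
&\te\in H^1(0,T;L^2)\cap L^2(0,T;H^2),\label{regt}\\
&\uu\in H^2(0,T;L^2)\cap H^1(0,T;H^2\cap H^1_0)\label{regu}
\end{align}
which satisfies \eqref{heat}--\eqref{bc} and \eqref{ic} almost everywhere.
\end{definition}

\begin{maintheorem}[Blow-up of the temperature]\label{T1}
Let $k,\nu>0$. There exist a domain $\Omega$ as in \textbf{Hypothesis (0)} and $\mu_0>0$, both depending only on $k/\nu$, with the following property. Assume \textbf{Hypothesis (I)} with $\mu\le\mu_0\nu$, and let $\te_*,\epsilon>0$. Then there is $\te^0\in\mathrm C^\infty(\overline\Omega)$ with
\begin{equation}\label{data}
\te^0\ge\te_*,\qquad\te^0=\te_*\text{ near the origin},\qquad\partial_n\te^0=0,\qquad\|\te^0-\te_*\|_1<\epsilon,
\end{equation}
whose unique maximal strong solution has life span $T_*\in(0,\epsilon)$. The temperature is positive, and there are $c,C>0$ such that, for all $t<T_*$ and $\frac32<r\le\infty$,
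\begin{equation}\label{rate}
\|\te(t)\|_r\ge c\,(T_*-t)^{-1+\frac3{2r}},\qquad\|\te(t)\|_\infty\le C(T_*-t)^{-1}.
\end{equation}
\end{maintheorem}

For the next definition we write $\cN:=\eps(\uu_t)\V\eps(\uu_t)-\rho\te\dv\uu_t$.

\begin{definition}[Entropic solutions]\label{defent}
An \emph{entropic solution} on $(0,T)$ is a pair such that $\te>0$ and $\te,\log\te\in L^2(0,T;H^1)$, the displacement has the regularity \eqref{regu} and solves \eqref{mom} with zero initial data, and the following hold:
\begin{itemize}
\item[-] for all Lipschitz $\varphi\ge0$ vanishing near $t=T$, the \emph{entropy inequality}
\begin{equation}\label{entr}
\begin{aligned}
&\int_0^T\!\!\int_\Omega(k\nabla\log\te\cdot\nabla\varphi-\varphi_t\log\te)-\int_\Omega\varphi(0)\log\te^0\\
&\qquad\ge\int_0^T\!\!\int_\Omega\Big(k|\nabla\log\te|^2+\frac\cN\te\Big)\varphi ;
\end{aligned}
\end{equation}
\item[-] for almost all $t$, the \emph{total energy inequality}
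\begin{equation}\label{ener}
\int_\Omega\big(\te+\tfrac12|\uu_t|^2+\tfrac12\eps(\uu)\E\eps(\uu)\big)(t)\le\int_\Omega\te^0 .
\end{equation}
\end{itemize}
\end{definition}

\begin{maintheorem}[Non-existence of global entropic solutions]\label{T2}
For the data of Theorem \ref{T1}, there is no entropic solution on $(0,T)$ if $T\ge T_*$.
\end{maintheorem}

\begin{remark}[The damage system]
In the irreversible system of \cite[Sec.~2.3]{RR} one has $\chi\ge0$ and $\chi_t\le0$, so that $\chi(0)=0$ forces $\chi\equiv0$. With constant conductivity and no sources, an entropic solution in the sense of that paper then satisfies Definition \ref{defent}. Hence the conclusion of \cite[Thm.~1]{RR} fails on $\Omega$ under Fourier's law. The $\mathrm C^2$ boundary is assumed there in order to have an $H^2$ estimate for the displacement, and this estimate does hold on $\Omega$ (Lemma \ref{ell}). Theorem \ref{T2} does not exclude a continuation in a weaker class, such as that of \cite{W1}.
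\end{remark}

\subsection{Blow-up for the phase transition system}
A strong solution of \eqref{phase} is a pair satisfying the equations almost everywhere, with $\te$ and $\chi$ in the space \eqref{regt} and $\chi$ bounded.

\begin{maintheorem}[Blow-up in Fr\'emond's model]\label{T3}
Let $k>0$, and let $\Omega$ be the domain of Theorem \ref{T1} with $\nu=1$. Assume \textbf{Hypothesis (II)}, and let $\chi_*\in\R$ and $\te_*,\epsilon>0$. Then there is $\te^0\in\mathrm C^\infty(\overline\Omega)$ satisfying \eqref{data} such that the unique maximal strong solution of \eqref{phase} with initial data $(\te^0,\chi_*)$ has life span $T_*\in(0,\epsilon)$ and satisfies \eqref{rate}.
\end{maintheorem}

Replacing $(t,\uu,\te)$ by $(\nu t,\rho\uu,\rho^2\te/\nu^2)$, we assume from now on that $\nu=\rho=1$.

\section{\bf (Formal) derivation of the cascade}\label{s3}

This section serves only as a guide to the proofs. If $\mu$ and $\E$ are neglected, then $\uu_t=-\nabla\phi$, where $\phi_t-\Delta\phi=\te$. In terms of the compression rate $q:=\Delta\phi$ we obtain
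\[
\te_t-k\Delta\te=q(q+\te),\qquad q_t=\Delta(q+\te).
\]
System \eqref{phase} with $W=0$ gives the same equations, with $\phi=\chi$.

When the necks are thin, $U=(\te,q)$ is close to a constant $U_j=(\te_j,q_j)$ on $C_j$. After a change of units,
\begin{equation}\label{formal}
\dot U_j=a^j\,\mathsf M(\D U)_j+\big(q_j(q_j+\te_j),0\big),
\end{equation}
where
\[
\mathsf M:=\begin{pmatrix}k&0\\1&1\end{pmatrix},\qquad(\D f)_j:=f_{j-1}-f_j+\Lambda^{-1}(f_{j+1}-f_j).
\]
This lattice is invariant under $U_j(t)\mapsto a^{-1}U_{j+1}(t/a)$. For large amplitudes its leading part is $\dot\te_j=q_j\te_j$, $\dot q_j=a^j(\D\te)_j$, which is a Toda lattice with graded masses.

Suppose that chamber $0$ is compressed at a large rate $P$. For large $\Lambda$ it follows the pulse
\[
q_0=-P\tanh(Pt/2),\qquad\te_0=\tfrac12P^2\cosh^{-2}(Pt/2).
\]
This drives the next chamber at the rate $q_1=aP(1+\tanh(Pt/2))$. Conduction and viscosity supply that chamber with a temperature of order $P$, which compression multiplies by $(1+e^{Pt})^{2a}$. Its own, much faster, pulse begins when $\te_1$ is of order $P^2$. After rescaling, the new amplitude is therefore
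\[
P'\approx2\big(1-e^{-\xi/2}\big)P,\qquad\xi:=a^{-1}\log P .
\]
This map has a repelling fixed point at $\xi=\log4\in(1,2)$. We shall keep $\xi$ in $[1,2]$ for infinitely many steps by adjusting one parameter in the initial temperature.

\section{\bf The discrete system}\label{s4}

\subsection{Averaging over the chambers}
For $f\in H^1$ we set
\begin{gather*}
f_j:=\frac1{m\ell_j^3}\int_\Omega f\psi_j,\qquad f_{-1}:=f_0,\qquad\Pi f:=\sum_{j\ge0}f_j1_{C_j},\qquad S_j:=\operatorname{supp}\psi_j,\\
\gamma:=\frac{\pi h^2\Lambda}{m(\frac12-\Lambda^{-1})},\qquad[f]:=\gamma^{-1/2}\|\nabla f\|_2+\|f\|_2 .
\end{gather*}

\begin{lemma}[Averaging]\label{avg}
With constants depending on $\Lambda$ but not on $h$, we have $\|\Pi f\|_2\le C\|f\|_2$ and, for all $j\ge0$,
\begin{gather}
\|f-f_j\|_{L^6(S_j)}+\|f-\Pi f\|_6\le Ch^{1/3}[f],\label{av1}\\
\Big|\frac1{\gamma m\ell_j^3}\int_\Omega\nabla f\cdot\nabla\psi_j+a^j(\D f)_j\Big|\le Ch^{1/3}\ell_j^{-5/2}[f].\label{av2}
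\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from H\"older's inequality. Put $\epsilon_j:=h^{-1}\|\nabla f\|_{L^2(S_j)}$, so that $\sum\epsilon_j^2\le C[f]^2$. Let $\bar f_j$ be the mean of $f$ on $C_j$. The Sobolev--Poincar\'e inequality gives $\|f-\bar f_j\|_{L^6(C_j)}\le Ch\epsilon_j$.

Next to each disc where it meets a neck, $C_j$ contains a cylinder whose radius and height are comparable to $h\ell_j$. Comparing with the mean on this cylinder, we see that the mean of $f$ on the disc differs from $\bar f_j$ by at most
\[
C(h\ell_j)^{-1/2}\|\nabla f\|_{L^2(C_j)}\le Ch^{1/2}\ell_j^{-1/2}\epsilon_j .
\]
Now stretch an adjacent neck by the factor $1/h$ in $x'$, and apply the Sobolev--Poincar\'e inequality on the resulting cylinder. It follows that $f$ differs from its mean on the disc by at most $Ch^{1/3}\epsilon_j$ in $L^6$ of the neck.

Consequently $\|f-\bar f_j\|_{L^6(S_j)}\le Ch^{1/3}\epsilon_j$. The same bound then holds with $f_j$ in place of $\bar f_j$, and the disc means equal $f_j+O(h^{1/3}\ell_j^{-1/2}\epsilon_j)$.

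The integral $\int_{N_j}\nabla f\cdot\nabla\psi_j=-\int_{N_j}\nabla f\cdot\nabla\psi_{j+1}$ equals $\gamma m\ell_{j+1}$ times the difference between the means of $f$ on the upper and lower discs of $N_j$. This proves \eqref{av2}.

Since $N_j\subset S_j\cap S_{j+1}$ has volume comparable to $h^2\ell_j^3$, we also get $\ell_j^{1/2}|f_{j+1}-f_j|\le C(\epsilon_j+\epsilon_{j+1})$. Hence
\[
\ell_j^{1/2}|f_j|\le\Lambda^{-j/2}|f_0|+C\sum_{i\le j}\Lambda^{-(j-i)/2}\epsilon_i,
\]
and Young's inequality yields $\sum\ell_j|f_j|^2\le C[f]^2$. Therefore
\[
\|f-\Pi f\|_6^6\le Ch^2\sum_j(\epsilon_j^6+\ell_j^3|f_j|^6)\le Ch^2[f]^6.\qedhere
\]
\end{proof}

\subsection{One step of the cascade}
On $\R^2$ we use the Euclidean norm $|(\te,q)|^2:=\te^2+kq^2$. In its scalar product, $\langle\mathsf MU,U\rangle=k(\te^2+\te q+q^2)\ge c|U|^2$.

Let $n\ge1$. We consider functions $U_j\in\mathrm C^1([0,t^*])$, $j\ge-n$, with $U_{-n-1}:=U_{-n}$, such that
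\begin{equation}\label{lat}
\begin{gathered}
\dot U_j=a^j\mathsf M(\D U)_j+\big(q_j(q_j+\te_j),0\big)+\mathbf r_j,\qquad|\mathbf r_j|\le\Lambda^{5j/2},\\
\te_j\ge0,\qquad\sup_{j,t}\Lambda^{-j/2}|U_j(t)|<\infty .
\end{gathered}
\end{equation}

\begin{definition}
Set $B_1=B_2:=a^{-5}P$ and $B_j:=P^{1/2}\Lambda^{5j/8}$ for $j\ge3$. A sequence $(U_j)$ with $\te_j\ge0$ is a \emph{state of amplitude $P$} if
\begin{equation}\label{state}
\te_j\le P^2\Lambda^j,\quad|q_j|\le P\Lambda^j\quad(j\le-1),\qquad\qquad|U_j|\le B_j\quad(j\ge1),
\end{equation}
and it is of one of the following two types:
\begin{itemize}
\item[-] \emph{running}: $q_0=P$ and $a^{-11}P^2\le\te_0\le a^{-9}P^2$;
\item[-] \emph{resting}: $q_0=0$ and $\te_0=P^2/2$.
\end{itemize}
\end{definition}

\begin{proposition}[Transfer to the next chamber]\label{step}
Let $\Lambda$ be sufficiently large, depending only on $k$. Let $(U_j)$ satisfy \eqref{lat} and start from a state of amplitude $P=e^{a\xi}$, with $\xi\in[\frac12,3]$. Suppose that $\te_1<a^{-9}P^2$ on $[0,t^*)$.
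\begin{enumerate}
\item We have $t^*\le\frac12$. On $[0,t^*]$, $\te_0\ge1$ and $\sum_j\Lambda^{-3j}|U_j|^4\le C(k)P^8$.
\item If $\te_1(t^*)=a^{-9}P^2$, then $\dot\te_1(t^*)>0$ and $t^*\ge1/(9P)$. Moreover, $(a^{-1}U_{j+1}(t^*))_j$ is a running state of amplitude $P'\in[P/3,2P]$.
\item If in addition the initial state is running, then $P'<P$ for $\xi=1$ and $P'>P$ for $\xi=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants depend only on $k$, and $o(1)$ refers to $\Lambda\to\infty$. Note that $P\ge e^{a/2}$ eventually exceeds any fixed power of $\Lambda$. We use the time $s=Pt$, denote $\mathrm d/\mathrm ds$ by a prime, and set
\[
\alpha:=\frac{\te_0}{P^2},\qquad\beta:=\frac{q_0}P,\qquad\omega:=\frac{q_1}{aP},\qquad Y(s):=\int_0^s\omega .
\]
We work on the largest interval $[0,\bar s]\subset[0,Pt^*]$ on which
\begin{equation}\label{boot}
s\le\Lambda^{1/4},\qquad\alpha,|\beta|,|\omega|\le3,\qquad Y\le4,
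\end{equation}
and on which the bounds \eqref{state} for $j\ne1$ hold with an extra factor $2$. There $|U_1|\le Ca^{-9}P^2$. By the last condition in \eqref{lat}, only finitely many of these bounds can be attained. Steps 1--4 show that none is, so that $\bar s=Pt^*$.

\hd{Step 1: the chambers $j\le-1$.}
Here $|(\D U)_j|\le CP^2\Lambda^j$. Thus
\[
|q_j'|\le Ca^{-1}P\Lambda^j,\qquad|\te_j'|\le CP\Lambda^j+CP^2\Lambda^{2j}\le C\Lambda^{-1}P^2\Lambda^j .
\]
Since $s\le\Lambda^{1/4}$, these bounds in \eqref{state} hold with the factor $1+o(1)$.

\hd{Step 2: the chambers $j\ge2$.}
Suppose that $\max_{j\ge2}e^{-s/a}|U_j|/B_j$ reaches $3/2$ for the first time, at an index $j$. Then $\frac{\mathrm d}{\mathrm dt}|U_j|\ge(P/a)|U_j|$, and the coercivity of $\mathsf M$ gives
\begin{equation}\label{touch}
c\,(P/a+a^j)B_j\le a^j|U_{j-1}|+a^j\Lambda^{-1}B_{j+1}+B_j^2+\Lambda^{5j/2}.
\end{equation}
For $j=2$, the left-hand side is at least $ca^{-6}P^2$, while the right-hand side is $O(a^{-7}P^2)$. For $j\ge3$ we have
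\begin{gather*}
\Lambda^{-1}B_{j+1}=\Lambda^{-3/8}B_j,\qquad\Lambda^{5j/2}\le P^{-1/2}a^jB_j,\\
B_j=\Lambda^{1-3j/8}(P/a)^{1/2}a^{j/2}\le\Lambda^{-1/8}(P/a+a^j).
\end{gather*}
Moreover, $|U_{j-1}|\le2\Lambda^{-5/8}B_j$ if $j\ge4$, and $a^3|U_2|\le P=o(PB_3/a)$. In every case \eqref{touch} is impossible. Hence $|U_j|\le\frac32e^{s/a}B_j<2B_j$.

\hd{Step 3: the pulse.}
The equations for $\te_0$, $q_0$ and $q_1$ read
\[
\alpha'=\alpha\beta+O(P^{-1}),\qquad\beta'=-\alpha+O(\Lambda^{-1}),\qquad\omega'=\alpha+O(\Lambda^{-1}).
\]
Since $\omega(0)=O(a^{-6})$, it follows that
\begin{equation}\label{cons}
\alpha+\tfrac12\beta^2=\tfrac12+O(\Lambda^{-3/4}),\qquad\omega+\beta=\beta(0)+O(\Lambda^{-3/4}),\qquad\omega\ge-C\Lambda^{-3/4}.
\end{equation}
As $\alpha\ge0$, we deduce $\alpha\le1$, $|\beta|\le1+o(1)$, $|\omega|\le2+o(1)$ and $Y\ge-o(1)$.

Furthermore, $\int_0^s\beta=\beta(0)s-Y+o(1)\ge-5$. Variation of constants then yields
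\begin{equation}\label{alpha}
\alpha=(1+o(1))\,\alpha(0)\,e^{\beta(0)s-Y}\ge e^{-5}a^{-11}.
\end{equation}

In the running case, \eqref{alpha} and $\alpha\le1$ give $s\le11\log a+5$. By \eqref{cons} we have $\omega'=\omega(1-\omega/2)+O(\Lambda^{-3/4})$. Hence the derivative of $(2-\omega)e^{Y/2}$ is $O(\Lambda^{-3/4})$, and
\begin{equation}\label{run}
\omega=2(1-e^{-Y/2})+o(1).
\end{equation}
In the resting case, \eqref{alpha} gives $\alpha\ge e^{-5}$. Thus $Y\ge cs^2-o(1)$, whence $s\le C$. From \eqref{cons} and \eqref{alpha},
\begin{equation}\label{rest}
\omega^2=1-e^{-Y}+o(1).
\end{equation}

\hd{Step 4: the temperature of chamber $1$.}
We have $\te_1'=(a\omega-\varkappa)\te_1+J$, where $\varkappa:=ka(1+\Lambda^{-1})/P$ and
\[
J=P^{-1}\big(ka(\te_0+\Lambda^{-1}\te_2)+q_1^2+O(\Lambda^{5/2})\big).
\]
By \eqref{alpha} and \eqref{boot}, $a^{-11}P\le J\le a^3P$. Consider the formula
\[
\te_1(s)=e^{aY(s)-\varkappa s}\Big(\te_1(0)+\int_0^se^{-aY(\tau)+\varkappa\tau}J(\tau)\dd\tau\Big).
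\]
We bound it from above using $Y\ge-o(1)$, and from below using $aY\le3$ on $[0,1/a]$. This gives
\begin{equation}\label{logt}
\begin{aligned}
\log\te_1&\le\log P+aY+o(a)&&\text{for all }s,\\
\log\te_1&\ge\log P+aY-o(a)&&\text{for }s\ge1/a .
\end{aligned}
\end{equation}
Since $\te_1\le a^{-9}P^2$, we infer $Y\le\xi+o(1)<4$.

All the bounds defining $\bar s$ are now strict, so $\bar s=Pt^*$. Assertion (1) follows from these bounds and \eqref{alpha}.

\hd{Step 5: the new state.}
Let $\te_1(t^*)=a^{-9}P^2$. By \eqref{logt}, $Y=\xi+o(1)$ at that time. In particular $Y\ge\frac13$, and so $Pt^*\ge\frac19$. By \eqref{run} or \eqref{rest}, $\omega\in[\frac13,2]$. Therefore $\te_1'>0$.

Put $P':=\omega P$. Then $a^{-1}q_1=P'$ and $a^{-1}\te_1=a^{-10}\omega^{-2}P'^2$, as required of a running state. In each of the bounds \eqref{state}, shifting the index and dividing by $a$ gains at least a factor $\Lambda^{-1}$. This absorbs the factor $2$ and the change from $P$ to $P'$, and proves (2).

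Finally, (3) follows from \eqref{run}, because $2(1-e^{-1/2})<1<2(1-e^{-1})$.
\end{proof}

\section{\bf Return to the PDE system}\label{s5}

We fix $\Lambda$ as in Proposition \ref{step}. We assume that $\gamma\le1$, and that $h$ and $\mu$ are small enough for Lemma \ref{ell} to apply.

\subsection{Elimination of the displacement}
Set $A:=-\mu\Delta-\nabla\dv$ and $A_\E:=-\dv\E\eps(\cdot)$. By Lemma \ref{ell}, $A$ is positive and self-adjoint on the domain $H^2\cap H^1_0$, and $A_\E A^{-1}$ is bounded on $L^2$.

Let $\te\in\mathrm C([0,T];H^1)$ be given. By maximal $L^2$-regularity, the equation $\uu_{tt}+A\uu_t+A_\E\uu=-\nabla\te$ with zero initial data has a unique solution in the class \eqref{regu}. We define
\begin{equation}\label{defq}
\phi(t):=\int_0^te^{(t-s)\Delta}\te(s)\dd s,\qquad q:=\Delta\phi,\qquad Z:=\big(\dv\uu_t+q,\ \sqrt\mu\,\nabla\uu_t\big).
\end{equation}
The spectral theorem and interpolation between $L^2$ and $L^6$ give
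\begin{equation}\label{L4}
\|\Delta e^{t\Delta}f\|_4\le Ct^{-7/8}\|f\|_{H^1}.
\end{equation}
The quantity $Z$ measures the error made in Section \ref{s3}. It includes the heating in the viscous layer along the clamped boundary.

\begin{lemma}[Boundary layer estimate]\label{bl}
There are $C=C(\Omega)$ and $\lambda_0=\lambda_0(\Omega,\mu,\E)$ such that $Z\in\mathrm C([0,T];L^4)$ and
\[
\|Z(t)\|_r\le C\mu^{1/16}e^{2\lambda_0t}\int_0^t(t-s)^{-\frac54+\frac3{2r}}\|\te(s)\|_{H^1}\dd s,\qquad r\in\{2,4\}.
\]
\end{lemma}

\begin{proof}
We use the Laplace transform. Let $|\arg\lambda|\le3\pi/4$ and $L:=|\lambda|\ge\lambda_0\ge1$. In this proof, $\te$ denotes a fixed function with $\|\te\|_{H^1}=1$. Set
\[
v:=-(\lambda+A+\lambda^{-1}A_\E)^{-1}\nabla\te,\qquad g:=-\nabla(\lambda-\Delta)^{-1}\te .
\]
If $\lambda_0$ is large, a Neumann series shows that $v$ is well defined and that $\|\lambda^{-1}A_\E v\|_2\le\mu^{1/2}$. The map $\te\mapsto Z$ has the symbol $\mathcal Z(\lambda)\te=(\dv(v-g),\sqrt\mu\nabla v)$. We claim that
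\begin{equation}\label{claim}
\|\mathcal Z(\lambda)\te\|_2\le C\mu^{1/4}L^{-1/2},\qquad\|\mathcal Z(\lambda)\te\|_6\le C .
\end{equation}
By interpolation, the $L^4$ norm is then at most $C\mu^{1/16}L^{-1/8}$. The lemma follows by inverting the transform along the rays $2\lambda_0+e^{\pm3\pi\mathrm i/4}[0,\infty)$.

\hd{Step 1: the inviscid field.}
We have $\lambda g-\nabla\dv g=-\nabla\te$, and $g\cdot n=0$ on $\partial\Omega$. By the spectral theorem,
\[
L\|g\|_2+L^{1/2}\|\dv g\|_2+\|\dv g\|_{H^1}\le C .
\]
Put $b:=(g\cdot\nabla d)/d$ and $G:=|\nabla g|+|g|/z+|b|$. Near a smooth boundary on which $f$ vanishes, Hardy's inequalities read $\|f/d\|_{H^{i-1}}\le C\|f\|_{H^i}$ for $i=1,2$. We apply them to $f=g\cdot\nabla d$ on each rescaled period of $\Omega$. Together with \eqref{dist} and Lemma \ref{ell}(a), this gives
\begin{equation}\label{G}
\|G\|_2\le CL^{-1/2},\qquad\|G\|_{H^1}+\|\nabla^2g\|_2+\|\nabla b\|_2\le C .
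\end{equation}

\hd{Step 2: a corrector of Prandtl type.}
Let
\[
\delta:=(\mu/\lambda)^{1/2},\qquad\cB:=e^{-d/\delta},\qquad\widetilde\cB:=e^{-d/(4|\delta|)},\qquad v_0:=(1-\cB)g\in H^2\cap H^1_0 .
\]
Then $(1+d/|\delta|)|\cB|\le C\widetilde\cB$. By \eqref{layer} and \eqref{G},
\begin{equation}\label{BG}
\int_\Omega\widetilde\cB\,(G^2+L|g|^2)\le C\mu^{1/2}L^{-1}.
\end{equation}
We have $\sqrt\mu|\nabla v_0|\le C\sqrt\mu\,G+CL^{1/2}\widetilde\cB|g|$ and $\|g\|_6\le CL^{-1/2}$. Hence $\sqrt\mu\nabla v_0$ satisfies both bounds in \eqref{claim}.

The corrector produces two errors:
\begin{align*}
\sigma&:=\dv(v_0-g)=\cB\,(bd/\delta-\dv g),\\
f_0&:=(\lambda-\mu\Delta)v_0-\lambda g\\
&\phantom:=\lambda\cB(|\nabla d|^2-1)g-\mu(1-\cB)\Delta g-\frac\mu\delta\cB\big(2(\nabla d\cdot\nabla)g+g\Delta d\big).
\end{align*}
Since $L|\delta|=\mu/|\delta|=(\mu L)^{1/2}$, estimates \eqref{dist} and \eqref{G} yield
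\begin{equation}\label{errs}
|\sigma|\le C\widetilde\cB G,\qquad\|\nabla\sigma\|_2\le C\mu^{-1/2},\qquad\|f_0\|_2\le C\mu^{1/2}.
\end{equation}

\hd{Step 3: the remainder.}
The function $w:=v-v_0$ solves $(\lambda+A)w=\nabla\sigma-f$, where $f:=f_0+\lambda^{-1}A_\E v$ satisfies $\|f\|_2\le C\mu^{1/2}$. Testing by $\overline w$, we get
\[
\mu\|\nabla w\|_2^2+\|\dv w\|_2^2\le C(\|\sigma\|_2^2+L^{-1}\|f\|_2^2)\le C\mu^{1/2}L^{-1}.
\]
As $\dv(v-g)=\dv w+\sigma$, the first bound in \eqref{claim} follows.

For the second bound we argue by duality. Let $\|f^*\|_2=1$ and $w^*:=(\bar\lambda+A)^{-1}f^*$. By the spectral theorem and Lemma \ref{ell}(b),
\[
L\|w^*\|_2+L^{1/2}\|\dv w^*\|_2+\|\dv w^*\|_{H^1}\le C .
\]
Using \eqref{layer}, \eqref{BG} and \eqref{errs}, we find
\[
|(w,f^*)_{L^2}|\le C\int_\Omega\widetilde\cB\,G\,|\dv w^*|+\|f\|_2\|w^*\|_2\le C\mu^{1/2}L^{-1}.
\]
Thus $\|\lambda w\|_2\le C\mu^{1/2}$. We apply Lemma \ref{ell}(b) to $-\mu\Delta w-\nabla(\dv w+\sigma)=-f-\lambda w$ and obtain
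\[
\mu\|w\|_{H^2}+\|\nabla(\dv w+\sigma)\|_2\le C\mu^{1/2}.
\]
Since $\dv w+\sigma$ has zero mean, Sobolev's inequality completes the proof of \eqref{claim}.
\end{proof}

By Hypothesis (I), the heat source has the form
\begin{equation}\label{F}
\cN=q(q+\te)+F,\qquad|F|\le C|Z|\,(|Z|+|q|+|\te|),
\end{equation}
with an absolute constant $C$.

\begin{lemma}[Local well-posedness]\label{loc}
For every $\te^0\in H^1$ there is a unique maximal strong solution. It can be continued as long as $\|\te\|_{H^1}$ stays bounded. If it exists on $[0,T]$, so do the solutions with nearby data, and $(\te,q)\in\mathrm C([0,T];H^1)^2$ depends continuously on $\te^0$. If $\te^0\ge\te_*>0$, then $\te(t)\ge(\te_*^{-1}+t/2)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{L4} and Lemma \ref{bl}, the causal map $\te\mapsto\cN$ is Lipschitz on bounded sets from $\mathrm C([0,T];H^1)$ to $\mathrm C([0,T];L^2)$. By maximal regularity, strong solutions correspond exactly to the solutions in $\mathrm C([0,T];H^1)$ of
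\begin{equation}\label{duh}
\te(t)=e^{kt\Delta}\te^0+\int_0^te^{k(t-s)\Delta}\cN(s)\dd s .
\end{equation}
For bounded $t$, the norm of $e^{kt\Delta}$ from $L^2$ to $H^1$ is $O(t^{-1/2})$. The contraction principle and Gronwall's lemma therefore give existence, uniqueness, continuation and continuous dependence. The assertions on $q$ follow from $q_t-\Delta q=\Delta\te\in L^2(0,T;L^2)$.

Finally, $\cN\ge\frac12(\dv\uu_t)^2-\te\dv\uu_t\ge-\frac12\te^2$, and $\te\in L^2(0,T;L^\infty)$. The lower bound follows by comparison with the solution of $y'=-y^2/2$, as in \cite[Sec.~3]{RR}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The remaining parameters are chosen in the order $h$, $\mu_0$, $n_0$, where $n_0$ is the index of the initially hot chamber. Only $n_0$ depends on $\mu$, $\E$, $\te_*$ and $\epsilon$. Constants $C$ depend only on $k$ and $\Lambda$, and constants $C_h$ may also depend on $h$.

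\hd{Step 1: units and data.}
We use $\gamma t$ as the new time, divide $\te,q,Z$ by $\gamma$ and $\cN,F$ by $\gamma^2$, and keep the same letters. Then \eqref{F} is unchanged, and $U=(\te,q)$ solves
\begin{equation}\label{U}
U_t=\gamma^{-1}\mathsf M\Delta U+(\cN,0),\qquad q(0)=0 .
\end{equation}
By the spectral theorem, the associated linear semigroup $\mathcal S(t)$ satisfies, for $t\le2$,
\begin{equation}\label{S}
\|\mathcal S(t)f\|_2\le C\|f\|_2,\qquad[\mathcal S(t)f]\le C\min\{[f],\ t^{-1/2}\|f\|_2\}.
\end{equation}

Fix $\zeta\in\mathrm C_c^\infty(\frac14,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[\frac12,1]$. In the new units we take
\[
\te^0:=\gamma^{-1}\te_*+\tfrac12e^{2a\xi}\,\ell_{n_0}^{-2}\,\zeta(z/\ell_{n_0}),\qquad\xi\in I_{n_0}:=[\tfrac34,\tfrac52],
\]
with $n_0\ge2$ so large that $\gamma^{-1}\te_*\le\ell_{n_0}^{-1/2}$. The gradient of $\te^0$ is vertical and supported in two necks. Thus $\partial_n\te^0=0$, and \eqref{data} holds in the original units if $n_0$ is large. Moreover,
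\begin{equation}\label{U0}
\|U(0)\|_r\le C\ell_{n_0}^{-2+3/r}\quad(2\le r\le\infty),\qquad[U(0)]\le C\ell_{n_0}^{-3/2}.
\end{equation}

The averages of $\zeta(z/\ell_{n_0})$ equal $1+O(h^2)$ for $j=n_0$, are $O(h^2)$ for $j=n_0\pm1$, and vanish otherwise. Hence, for small $h$, the sequence $(\ell_{n_0}^2U_{n_0+j}(0))_j$ is a resting state. Its amplitude $P_{n_0}$ depends continuously on $\xi$ and lies within a factor $2$ of $e^{a\xi}$.

We fix $M=M(k,\Lambda)$ such that $M-2$ exceeds both the constant in \eqref{U0} and $(C(k)e^{24a})^{1/4}$, with $C(k)$ from Proposition \ref{step}(1).

\hd{Step 2: a priori estimates.}
Suppose that $0=t_{n_0}<\dots<t_n<t^*$ lie in the interval of existence, with $t_{i+1}-t_i\le\ell_i^2$ and $t^*-t_n\le\ell_n^2$. Let $\ell(t):=\ell_i$ on $[t_i,t_{i+1})$ and $\ell(t):=\ell_n$ on $[t_n,t^*]$. Assume that
\begin{equation}\label{H}
\|U(t)\|_4+\|Z(t)\|_4\le M\ell(t)^{-5/4}\qquad\text{on }[0,t^*].
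\end{equation}
For $s\le t$ we have $t-s+\ell(t)^2\le3\ell(s)^2$. Therefore, if $0\le\alpha<1<\alpha+\beta$,
\begin{equation}\label{int}
\int_0^t(t-s)^{-\alpha}\ell(s)^{-2\beta}\dd s\le C_{\alpha,\beta}\,\ell(t)^{2(1-\alpha-\beta)}.
\end{equation}
By \eqref{F} and \eqref{H}, $\|\cN\|_2\le C\ell^{-5/2}$. Duhamel's formula, \eqref{S}, \eqref{U0} and \eqref{ultra} then give
\begin{equation}\label{apr}
\|U\|_2\le C\ell^{-1/2},\qquad[U]\le C\ell^{-3/2},\qquad\|\te\|_\infty\le C_h\ell^{-2}.
\end{equation}

We take $n_0$ so large that $\exp(4\lambda_0\ell_{n_0}^2/\gamma)\le2$. Lemma \ref{bl} and \eqref{int} yield $\|Z\|_r\le C_h\mu^{1/16}\ell^{-2+3/r}$ for $r=2,4$. We choose $\mu_0$, depending on $h$, so that this implies
\begin{equation}\label{Z}
\|Z\|_2\le h\ell^{-1/2},\qquad\|Z\|_4\le h\ell^{-5/4}.
\end{equation}

Next we test \eqref{U} by $\psi_j/(m\ell_j^3)$. The averages $U_j$ are of class $\mathrm C^1$ and solve \eqref{formal} up to three errors. The first is bounded by \eqref{av2}. The other two are
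\begin{gather*}
\big|\big((q-q_j)(q+\te)\big)_j\big|\le C\ell_j^{-5/2}\|q-q_j\|_{L^3(S_j)}\|U\|_2\le Ch^{1/6}\ell_j^{-5/2}\|U\|_2^{3/2}[U]^{1/2},\\
|F_j|\le C\ell_j^{-5/2}\|Z\|_2\,(\|Z\|_3+\|U\|_3).
\end{gather*}
In the first line we interpolated between $L^2$ and \eqref{av1}. By \eqref{H}, \eqref{apr} and \eqref{Z}, the total error is at most $Ch^{1/6}\ell_j^{-5/2}\ell^{-3/2}$. In the same way, $\|U-\Pi U\|_4\le Ch^{1/4}\ell^{-5/4}$. We also have $|U_j|\le C\ell_j^{-1/2}\|U\|_6$.

We can thus fix $h$ so small that
\begin{equation}\label{close}
\|U-\Pi U\|_4+\|Z\|_4\le\ell^{-5/4},
\end{equation}
and that the rescaled averages
\begin{equation}\label{resc}
U_j^{(n)}(t):=\ell_n^2\,U_{n+j}(t_n+\ell_n^2t),\qquad j\ge-n,
\end{equation}
satisfy \eqref{lat} on $[0,(t^*-t_n)/\ell_n^2]$.

\hd{Step 3: passing from $n$ to $n+1$.}
We say that a solution \emph{reaches level $n$} if there are times $t_{n_0},\dots,t_n$ as in Step 2 such that
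\begin{itemize}
\item[-] \eqref{H} holds on $[0,t_n]$, with strict inequality at $t_n$;
\item[-] $U^{(n)}(0)$ is a state of some amplitude $P_n=e^{a\xi_n}$.
\end{itemize}
By Step 1, all our solutions reach level $n_0$.

Suppose that level $n$ is reached with $\xi_n\in[\frac12,3]$. We continue the solution as long as it exists, \eqref{H} holds, $t\le t_n+\ell_n^2$, and $\te_1^{(n)}<a^{-9}P_n^2$. On this interval, Step 2 and Proposition \ref{step}(1) apply. They give
\[
t-t_n\le\tfrac12\ell_n^2,\qquad\|\Pi U\|_4\le(M-2)\ell_n^{-5/4}.
\]
By \eqref{close}, estimate \eqref{H} holds there with $M-1$ in place of $M$. By \eqref{apr} and Lemma \ref{loc}, the solution does not cease to exist.

Hence the continuation ends at a time $t_{n+1}$ at which $\te^{(n)}_1=a^{-9}P_n^2$. By Proposition \ref{step}(2), level $n+1$ is reached with a running state, and
\begin{equation}\label{dur}
c\,\ell_n^2\le t_{n+1}-t_n\le\ell_n^2,\qquad|\xi_{n+1}-\xi_n|\le a^{-1}\log3 .
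\end{equation}
The time $t_{n+1}$ is a first hitting time, and the crossing is transversal. By Lemma \ref{loc} and induction, $t_{n+1}$ and $\xi_{n+1}$ are therefore continuous in $\xi$ on any interval where the construction has been carried out.

\hd{Step 4: choice of the datum.}
We use a shooting argument. On $I_{n_0}$ we have $|\xi_{n_0+1}-\xi|<\frac14$. So there is a compact interval $I_{n_0+1}\subset I_{n_0}$ which $\xi_{n_0+1}$ maps onto $[1,2]$.

Suppose that $n>n_0$ and that $\xi_n$ maps the compact interval $I_n$ onto $[1,2]$. By Step 3, $\xi_{n+1}$ is defined and continuous on $I_n$. By Proposition \ref{step}(3), it takes a value below $1$ and a value above $2$. Hence it maps some compact subinterval $I_{n+1}$ onto $[1,2]$.

We choose $\xi\in\bigcap_nI_n$. The corresponding solution reaches every level.

\hd{Step 5: conclusion.}
Let $T_*:=\lim t_n\le2\ell_{n_0}^2$. By \eqref{dur}, $T_*-t$ is comparable to $\ell(t)^2$. By Proposition \ref{step}(1), the average $\te_n$ is at least $\ell_n^{-2}$ on $[t_n,t_{n+1}]$. H\"older's inequality then gives $\|\te(t)\|_r\ge c\,\ell(t)^{-2+3/r}$. Together with the last bound in \eqref{apr}, this is \eqref{rate}.

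In particular, $\|\te(t)\|_{H^1}\to\infty$, so $T_*$ is the life span. In the original units it is at most $2\ell_{n_0}^2/\gamma$, which is less than $\epsilon$ for large $n_0$. \qed

\subsection{Proof of Theorem \ref{T2}}
We return to the original units. Let $(\te,\uu)$ be an entropic solution on $(0,T)$. By \eqref{regu}, $\nabla\uu_t\in L^\infty(0,T;L^2)\cap L^2(0,T;L^6)$, so that $\cN\in L^2(0,T;L^{3/2})$.

\hd{Step 1: the heat equation holds.}
By \eqref{entr}, $\cN/\te$ is integrable up to any time less than $T$. For $t<0$, extend $\eta:=\log\te$ by $\log\te^0$, and extend the flux and the source in \eqref{entr} by zero. After mollification in time, the inequality holds at each time for all nonnegative test functions in $H^1\cap L^\infty$.

We test it by $H(\eta_\tau)\varphi$, where $\eta_\tau$ is the mollified function, $H(s):=\min\{e^s,K\}$, and $\varphi$ is as in \eqref{entr}. Let $\tau\to0$. Since $H'\le H$, the terms containing $|\nabla\eta|^2$ may be dropped. Letting $K\to\infty$, we obtain
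\[
\mathcal L(\varphi):=\int_0^T\!\!\int_\Omega(k\nabla\te\cdot\nabla\varphi-\te\varphi_t-\cN\varphi)-\int_\Omega\te^0\varphi(0)\ge0 .
\]

On the other hand, test \eqref{mom} by $\uu_t$ and subtract the result from \eqref{ener}. This gives $\int_\Omega\te(t)\le\int_\Omega\te^0+\int_0^t\!\int_\Omega\cN$. Hence $\mathcal L(\zeta)=0$ for every nonincreasing cut-off $\zeta=\zeta(t)$. Applying $\mathcal L$ to $C\zeta\pm\varphi$, we conclude that $\mathcal L=0$. Thus $\te\in\mathrm C([0,T];L^2)$ is a variational solution of \eqref{heat}.

\hd{Step 2: uniqueness.}
Let $(\widehat\te,\widehat\uu)$ be the difference between this solution and the strong one. Suppose that it vanishes up to a time $t_0<T_*$, and let $I$ be a short interval starting at $t_0$. Set
\[
X:=\|\widehat\te\|_{L^\infty(I;L^2)}+\|\widehat\te\|_{L^2(I;H^1)}.
\]
Maximal regularity for \eqref{mom} gives $\|\nabla\widehat\uu_t\|_{L^\infty(I;L^2)}\le CX$. Let $Q$ be the sum of $\te+|\nabla\uu_t|$ over the two solutions. The energy estimate for the heat equation yields
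\[
X\le C\|\widehat\cN\|_{L^2(I;L^{3/2})}\le C\|Q\|_{L^2(I;L^6)}X .
\]
So $X=0$ if $I$ is short, and the two solutions agree on $[0,T_*)$. By \eqref{rate}, $\|\te(t)\|_6\ge c(T_*-t)^{-3/4}$. This contradicts $\te\in L^2(0,T;H^1)$. \qed

\section{\bf From thermoviscoelasticity to phase transitions}\label{s6}

\begin{proof}[Proof of Theorem \ref{T3}]
The displacement entered the proof of Theorem \ref{T1} only through \eqref{F}, Lemma \ref{loc} and \eqref{Z}. We verify these three facts for \eqref{phase}.

Given $\te\in\mathrm C([0,T];H^1)$, define $\phi$ and $q$ by \eqref{defq}. By \eqref{ultra}, $\phi$ is bounded. We write $\chi=\chi_*+\phi+y$, where
\[
y_t-\Delta y=-W'(\chi_*+\phi+y),\qquad y(0)=0 .
\]
Since $W''$ is bounded below, the maximum principle provides a unique bounded solution, and $\chi\in\mathrm C([0,T];H^1)$. We now set
\[
Z:=y_t=-W'(\chi)-\int_0^t\Delta e^{(t-s)\Delta}W'(\chi(s))\dd s .
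\]
By \eqref{L4},
\begin{equation}\label{Zph}
\|Z(t)\|_4\le C\sup_{s\le t}\|W'(\chi(s))\|_{H^1}.
\end{equation}
As $W\in\mathrm C^3$, the same formulas and Gronwall's lemma show that $\te\mapsto Z\in\mathrm C([0,T];L^4)$ is Lipschitz on bounded sets.

Since $\chi_t=q+\te+Z$, the heat source is
\[
\cN=\chi_t^2-\te\chi_t=(q+Z)(q+\te+Z)\ge-\te^2/4 .
\]
Hence \eqref{F} and Lemma \ref{loc} hold as before.

It remains to derive \eqref{Z} from \eqref{apr}. Constants may now depend on $\Omega$, $W$ and $\chi_*$, but not on $n_0$ or $n$. By \eqref{apr}, if $\ell(t)=\ell_n$ then
\[
\int_0^t\|\te\|_\infty\le Cn,\qquad\int_0^t\|\te\|_{H^1}\le C .
\]
The maximum principle gives $\|\chi\|_\infty\le Cn$ on $[0,t]$. By Duhamel's formula and the polynomial growth of $W''$, the norms $\|\chi\|_{H^1}$ and $\|W'(\chi)\|_{H^1}$ are at most $Cn^C$. Thus \eqref{Zph} yields $\|Z\|_2+\|Z\|_4\le Cn^C$.

If $n_0$ is large, this is less than $h\ell_n^{-1/2}$ for all $n\ge n_0$. This proves \eqref{Z}, also at $t=0$. The rest of the proof of Theorem \ref{T1} applies unchanged.
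\end{proof}

\appendix
\section{Auxiliary elliptic estimates}

The thin necks force a rapid decay of the energy towards the origin. We show this by estimates of Saint-Venant type, in the spirit of \cite{LaSo}.

We use the following consequence of \cite{ADM}. On a bounded John domain $\mathcal O$, in particular on a bi-Lipschitz image of a ball, every $p\in L^2(\mathcal O)$ with mean $\bar p$ satisfies
\begin{equation}\label{necas}
\|p-\bar p\|_{L^2(\mathcal O)}\le C\sup\Big\{\int_{\mathcal O}p\dv w:\ w\in H^1_0(\mathcal O),\ \|\nabla w\|_{L^2(\mathcal O)}=1\Big\}.
\end{equation}
The constant is invariant under dilations.

\begin{lemma}\label{ell}
If $h\le h_0(\Lambda)$, there are $C,\mu_1>0$, depending only on $\Omega$, such that:
\begin{itemize}
\item[(a)] If $\Delta\phi=f\in L^2$, with the Neumann condition, then
\[
\|\nabla^2\phi\|_2+\|z^{-1}\nabla\phi\|_2\le C\|f\|_2 .
\]
If moreover $f\in H^1$, then
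\[
\|\nabla^3\phi\|_2+\|z^{-1}\nabla^2\phi\|_2+\|z^{-2}\nabla\phi\|_2\le C\|f\|_{H^1}.
\]
\item[(b)] If $0<\mu\le\mu_1$, $f\in L^2$, $\sigma\in H^1$, and $w\in H^1_0$ solves $-\mu\Delta w-\nabla(\dv w+\sigma)=f$, then
\[
\mu\|w\|_{H^2}+\|\nabla(\dv w+\sigma)\|_2\le C(\|f\|_2+\mu\|\nabla\sigma\|_2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega_j:=\Omega\cap\{z<\ell_j/2\}=\ell_j\Omega_0$ and $\Psi:=\sum_{i>j}\psi_i$. The function $\Psi$ equals $1$ on $\Omega_{j+1}$ and vanishes outside $\Omega_j$. Its derivative $\Psi'$ is supported in $N_j$, and $|\Psi'|\le3/\ell_j$.

We write $\langle\cdot\rangle$ for the mean over a horizontal section of $N_j$. Constants $C_0$ are absolute, while constants $C$ may depend on $\Omega$.

\hd{Step 1: the Neumann problem.}
Put $E_j:=\int_{\Omega_j}|\nabla\phi|^2$ and $D_j:=\|zf\|_{L^2(\Omega_j)}$. Let $\bar\phi$ be the mean of $\phi$ on $\Omega_j$. By Hardy's and Poincar\'e's inequalities, $\|(\phi-\bar\phi)/z\|_{L^2(\Omega_j)}\le CE_j^{1/2}$. Testing the equation by $\Psi(\phi-\bar\phi)$, we get
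\[
E_{j+1}\le CD_jE_j^{1/2}-\int_{N_j}\Psi'(\phi-\bar\phi)\langle\partial_z\phi\rangle-\int_{N_j}\Psi'(\phi-\langle\phi\rangle)\partial_z\phi .
\]
The flux $\pi h^2\ell_j^2\langle\partial_z\phi\rangle$ is the integral of $f$ below the section. Hence $\|\langle\partial_z\phi\rangle\|_{L^2(N_j)}\le CD_j$. By Poincar\'e's inequality on the sections, the last integral is at most $C_0hE_j$ in absolute value. Young's inequality thus gives
\begin{equation}\label{SV}
E_{j+1}\le C_0hE_j+CD_j^2 .
\end{equation}
If $C_0h\le\Lambda^{-5}$, iteration yields
\begin{equation}\label{sum}
\sum_j\ell_j^{-2i}E_j\le CE_0+C\sum_j\ell_j^{-2i}D_j^2,\qquad i=1,2 .
\end{equation}

On $\Omega_0$, the function $\sum_j\ell_j^{-2i}1_{\Omega_j}$ is comparable to $z^{-2i}$. Since $\|\nabla\phi\|_2\le C\|f\|_2$, we conclude that $\|z^{-i}\nabla\phi\|_2\le C\|z^{1-i}f\|_2$.

Away from the origin $\Omega$ is smooth, and its periods are dilates of each other. We apply the local $H^2$ and $H^3$ estimates on each period, rescale, and sum. Together with $\|f/z\|_2\le C\|f\|_{H^1}$, this proves (a).

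\hd{Step 2: the Stokes problem.}
Let $\sigma\in H^1$ have zero mean. By \eqref{necas}, the problem
\[
-\Delta v+\nabla p=f,\qquad\dv v=\sigma
\]
has a unique solution with $v\in H^1_0$ and $p\in L^2$ of zero mean, and $\|\nabla v\|_2\le C(\|f\|_2+\|\sigma\|_2)$. We claim that
\begin{equation}\label{stokes}
\|v\|_{H^2}+\|p\|_{H^1}\le C(\|f\|_2+\|\sigma\|_{H^1}).
\end{equation}

Now put $E_j:=\int_{\Omega_j}|\nabla v|^2$ and $D_j:=\|zf\|_{L^2(\Omega_j)}+\|\sigma\|_{L^2(\Omega_j)}$. Let $\bar p$ be the mean of $p$ on $\Omega_j$. Poincar\'e's inequality on the sections and \eqref{necas} give
\begin{gather*}
\|v/z\|_{L^2(\Omega_j)}\le C_0E_j^{1/2},\qquad\|\Psi'v\|_{L^2(N_j)}\le C_0hE_j^{1/2},\\
\|p-\bar p\|_{L^2(\Omega_j)}\le C(E_j^{1/2}+D_j).
\end{gather*}
The flux $\pi h^2\ell_j^2\langle v_3\rangle$ is the integral of $\sigma$ below the section, so $\|\Psi'\langle v_3\rangle\|_{L^2(N_j)}\le CD_j$. Testing by $\Psi v$, we therefore obtain
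\[
E_{j+1}\le C_0hE_j+CD_j(E_j^{1/2}+D_j)+\int_{N_j}\Psi'\,p\,(v_3-\langle v_3\rangle).
\]

We cut $N_j$ into cylinders of height between $h\ell_j$ and $2h\ell_j$. In the last integral we may subtract from $p$ its mean on each cylinder. On these cylinders \eqref{necas} holds with an absolute constant. The integral is thus at most $C_0h(E_j^{1/2}+D_j)E_j^{1/2}$.

Hence \eqref{SV} holds again. Estimate \eqref{sum} with $i=1$ gives $\|z^{-1}\nabla v\|_2\le C(\|f\|_2+\|\sigma/z\|_2)$. On each period, $v/z$ and the deviation of $p$ from its mean are controlled in $L^2$ by $\nabla v$ and $zf$. Summing the local $H^2$ estimates for the Stokes system over the periods, we arrive at \eqref{stokes}.

\hd{Step 3: proof of (b).}
We may assume that $\sigma$ has zero mean. Given $\widetilde p\in H^1$ with zero mean, solve
\[
-\Delta v+\nabla p=f,\qquad\dv v=-\mu(\widetilde p+\sigma).
\]
By \eqref{stokes}, the map $\widetilde p\mapsto p$ is a contraction in $H^1$ for small $\mu$. Its fixed point satisfies
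\[
\|v\|_{H^2}+\|p\|_{H^1}\le C(\|f\|_2+\mu\|\nabla\sigma\|_2).
\]
The function $v/\mu$ solves the equation in (b). By uniqueness in $H^1_0$, we have $w=v/\mu$ and $\dv w+\sigma=-p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADM} G. Acosta, R.G. Dur\'an, M.A. Muschietti: Solutions of the divergence operator on John domains, Adv. Math. {\bf 206} (2006), 373--401.
\bibitem{BG} D. Blanchard, O. Guib\'e: Existence of a solution for a nonlinear system in thermoviscoelasticity, Adv. Differential Equations {\bf 5} (2000), 1221--1252.
\bibitem{BB} E. Bonetti, G. Bonfanti: Existence and uniqueness of the solution to a 3D thermoviscoelastic system, Electron. J. Differential Equations (2003), No.~50.
\bibitem{Da} C.M. Dafermos: Global smooth solutions to the initial-boundary value problem for the equations of one-dimensional nonlinear thermoviscoelasticity, SIAM J. Math. Anal. {\bf 13} (1982), 397--408.
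\bibitem{DH} C.M. Dafermos, L. Hsiao: Global smooth thermomechanical processes in one-dimensional nonlinear thermoviscoelasticity, Nonlinear Anal. {\bf 6} (1982), 435--454.
\bibitem{Dv} E.B. Davies: Heat kernels and spectral theory, Cambridge University Press, 1989.
\bibitem{FPR} E. Feireisl, H. Petzeltov\'a, E. Rocca: Existence of solutions to a phase transition model with microscopic movements, Math. Methods Appl. Sci. {\bf 32} (2009), 1345--1369.
\bibitem{Fr} M. Fr\'emond: Non-smooth thermomechanics, Springer-Verlag, Berlin, 2002.
\bibitem{HV} J.K. Hale, J. Vegas: A nonlinear parabolic equation with varying domain, Arch. Rational Mech. Anal. {\bf 86} (1984), 99--123.
\bibitem{LaSo} O.A. Ladyzhenskaya, V.A. Solonnikov: Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral, Zap. Nauchn. Sem. LOMI {\bf 96} (1980), 117--160.
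\bibitem{LRS} R. Lasarzik, E. Rocca, G. Schimperna: Weak solutions and weak-strong uniqueness for a thermodynamically consistent phase-field model, arXiv:1907.12816.
\bibitem{LS} F. Luterotti, U. Stefanelli: Existence result for the one-dimensional full model of phase transitions, Z. Anal. Anwendungen {\bf 21} (2002), 335--350.
\bibitem{Mo} Y. Morita: Reaction-diffusion systems in nonconvex domains: invariant manifold and reduced form, J. Dynam. Differential Equations {\bf 2} (1990), 69--115.
\bibitem{PZ} I. Paw\l ow, W.M. Zajaczkowski: Global regular solutions to a Kelvin--Voigt type thermoviscoelastic system, SIAM J. Math. Anal. {\bf 45} (2013), 1997--2045.
\bibitem{RR} E. Rocca, R. Rossi: ``Entropic'' solutions to a thermodynamically consistent PDE system for phase transitions and damage, SIAM J. Math. Anal. {\bf 47} (2015), 2519--2586.
\bibitem{Ro} T. Roub\'\i\v cek: Thermo-visco-elasticity at small strains with $L^1$-data, Quart. Appl. Math. {\bf 67} (2009), 47--71.
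\bibitem{Sh} Y. Shibata: Global in time existence of small solutions of nonlinear thermoviscoelastic equations, Math. Methods Appl. Sci. {\bf 18} (1995), 871--895.
\bibitem{Ta} T. Tao: Finite time blowup for an averaged three-dimensional Navier--Stokes equation, J. Amer. Math. Soc. {\bf 29} (2016), 601--674.
\bibitem{To} M. Toda: Vibration of a chain with nonlinear interaction, J. Phys. Soc. Japan {\bf 22} (1967), 431--436.
\bibitem{W1} M. Winkler: Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity, preprint arXiv:2602.05964 (2026).
\bibitem{W2} M. Winkler: Hotspot formation driven by temperature-dependent coefficients in one-dimensional thermoviscoelasticity, preprint arXiv:2602.03997 (2026).
\end{thebibliography}

\end{document}
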